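\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{On cover-free families and the probabilistic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of sets is \emph{$2$-cover-free} if no member is contained in the union of two others. In 1982, Erd\H{o}s, Frankl and F\"uredi used random sets of equal size to find exponentially large $2$-cover-free families on $n$ points. The base $1.134884\ldots$ given by this method has remained the best known.

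We show that this base is not optimal. We also show, for every $k\ge3$, that the corresponding bound for $k$-independent families (binary covering arrays of strength $k$) is not optimal; for $k=3$ this improves a bound of Roux from 1987. Finally, we find acute subsets of the $n$-cube with $1.157^n$ points, where the best previous base was $1.15473\ldots$. The proofs adapt the perturbation argument by which Kam\v{c}ev, Liebenau and Morrison showed that many linear systems are uncommon.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in extremal set theory and coding theory ask for a large family of subsets of $[n]$ that avoids a fixed configuration. The usual lower bound comes from choosing sets at random and deleting one set from each configuration that appears. For several of the oldest such questions, nothing exponentially better is known. The first problem is then to decide whether the probabilistic bound gives the true rate of growth.

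A basic example is that of \emph{$2$-cover-free} families, in which no member is contained in the union of two others. They were introduced, as superimposed codes, by Kautz and Singleton~\cite{KS64}, and they are a standard tool in non-adaptive group testing. Let $F(n)$ be the largest size of a $2$-cover-free family of subsets of $[n]$. Erd\H{o}s, Frankl and F\"uredi~\cite{EFF82} proved in 1982 that the exponential growth rate of $F(n)$ lies between $1.134$ and $1.25$. Their lower bound uses random sets of a fixed size. With the best choice of size, this method gives $F(n)\ge(\beta_0-o(1))^n$, where
\begin{equation}\label{eq:beta}
\beta_0=\frac{2a^2+1}{2a+1}=1.134884\ldots\qquad\text{and $a$ is the real root of }2a^3=2a+1
\end{equation}
(see Remark~\ref{r:optimal}). The method was developed further in~\cite{DRR89,DVPS14}, but as far as we know the constant $\beta_0$ has never been exceeded.

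The situation is similar for \emph{$k$-independent} families, in which any $k$ members have a Venn diagram with all $2^k$ cells non-empty. These were introduced by Kleitman and Spencer~\cite{KS73}, and their incidence matrices are the binary covering arrays of strength $k$. Let $I_k(n)$ be the largest size of a $k$-independent family of subsets of $[n]$. For $k\ge3$, let $\eta=\eta_k$ be the unique solution in $(0,1)$ of $\eta=((1+\eta)/2)^k$. Random sets of size $n/2$ give $I_k(n)\ge(\gamma_k-o(1))^n$, where
\begin{equation}\label{eq:gamma}
\gamma_k^{\,k-1}=\frac{(1-\eta^2)^{k/2}}{1-\eta}.
\end{equation}
To our knowledge, this is the best bound available for every $k\ge 3$; see Franceti\'c and Stevens~\cite{FS17}. The case $k=3$ is due to Roux~\cite{Roux87}. It says that, for large $N$, a covering array of strength three with $N$ columns needs at most $7.56444\log_2N$ rows (see Sloane~\cite{Sloane93}).

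In some neighbouring problems the probabilistic bound has been beaten. K\"orner and Marton~\cite{KM88} did so for ternary perfect hash codes, and asked whether this is possible for every alphabet. Xing and Yuan~\cite{XY23} showed that it is for all large alphabets, and Li and Shi~\cite{LS26} recently completed the answer. The ternary bound was improved further by Yuan and Zhu~\cite{YZ26} and by Bhandari and Khetan~\cite{BK26}. Our main result settles the corresponding question for $2$-cover-free families.

\begin{thm}\label{t:cover}
The probabilistic bound for $2$-cover-free families is not sharp. More precisely, $F(n)\ge(\beta_0+10^{-6})^n$ for all sufficiently large $n$.
\end{thm}

The construction is easy to describe. We split $[n]$ into blocks of $14$ points, and sample only those sets that meet every block in an odd number of points. The same idea applies to independent families of every strength.

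\begin{thm}\label{t:indep}
For every $k\ge3$ there is $\delta_k>0$ such that $I_k(n)\ge(\gamma_k+\delta_k)^n$ for all sufficiently large $n$. Moreover, for large $N$ there is a binary covering array of strength three with $N$ columns and at most $7.5638\log_2N$ rows.
\end{thm}

The numerical gains in these two theorems are tiny, and we do not determine the true growth rates. What the theorems decide is that the classical random constructions fall short of the optimum by an exponential factor.

For a third problem we obtain a larger gain. A subset of the cube $\{-1,1\}^n$ is \emph{acute} if every angle formed by three of its points is less than $\pi/2$. Such sets are also known as binary $(2,1)$-separating or $2$-frameproof codes. Let $A(n)$ be the largest size of an acute subset of the cube. Erd\H{o}s and F\"uredi~\cite{EF83} showed by random choice that $A(n)$ grows with base at least $2/\sqrt3=1.15470\ldots$. Using algebraic geometry codes, Randriambololona~\cite{Ran13} raised the base to $11^{3/50}=1.15473\ldots$, which is the best value that we know of.

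\begin{thm}\label{t:acute}
For all sufficiently large $n$, we have $A(n)\ge1.157^n$.
\end{thm}

In terms of the rate $n^{-1}\log_2A(n)$, the three bounds are $0.207518$, $0.207565$ and $0.2103$.

Our approach comes from the work of Kam\v{c}ev, Liebenau and Morrison~\cite{KLM} on uncommon linear systems, which builds on a construction of Gowers~\cite{Gow20} and parallels that of Thomason~\cite{Tho89} for graphs. They perturb the random colouring and expand the number of monochromatic solutions as a sum over subsystems. A small amplitude suppresses the large subsystems. Multiplying by a high-dimensional phase then makes the unwanted small subsystems exponentially weaker than a chosen one, whose contribution is negative. We apply these two steps to the distribution from which the sets are drawn. The unwanted terms now come from pairs of sets, and the negative term comes from triples. In our setting the phase damps all of these terms, but it damps the pairs more quickly.

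We also rely on two ideas from elsewhere. The first is that a single finite distribution with too few forbidden configurations gives an exponential gain on taking powers. This underlies the concatenation in~\cite{KM88,XY23}, and it was used for Tur\'an numbers by Conlon, Lee and Sidorenko~\cite{CLS24}. The second, needed only for Theorem~\ref{t:acute}, is to impose overlapping random constraints, thin out the resulting set, and delete close pairs before deleting triples. This scheme was used for trifferent codes by Bhandari and Khetan~\cite{BK26}.

Section~\ref{sec:prelims} sets up the notation and the expansion. In Section~\ref{sec:reduction} we reduce the construction of large families to an inequality on one block, and deduce Theorem~\ref{t:indep}. Theorem~\ref{t:cover} is proved in Section~\ref{sec:cover} and Theorem~\ref{t:acute} in Section~\ref{sec:acute}. Section~\ref{sec:rems} contains some open questions.

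\section{Preliminaries}\label{sec:prelims}

We identify subsets of $[n]$ with words in $\{0,1\}^n$, and write $|x|$ for the weight of a word $x$. For $p\in(0,1)$, let $\mu_p$ be the product measure on words of any given length under which each letter is $1$ with probability $p$. Logarithms without a base are natural. We write $H$ for the entropy of a probability vector, and $H(p)=H(p,1-p)$.

\subsection{Patterns and weights}

A \emph{pattern} is a non-empty set $B\subseteq\{0,1\}^k$. We view a $k$-tuple of words as an array with $k$ rows, and call it a \emph{$B$-configuration} if all its columns lie in $B$. Given a collection $\cB$ of patterns, a family of words is \emph{$\cB$-free} if no $k$ distinct members, in any order, form a $B$-configuration with $B\in\cB$. We say that $\cB$ is \emph{proper} if every tuple $(x_1,\dots,x_k)$ with $x_1=x_2$ is a $B$-configuration for some $B\in\cB$.

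For $v\in\{0,1\}^k$, let $B_v=\{0,1\}^k\setminus\{v\}$. A family is $2$-cover-free exactly when it is $\{B_{100}\}$-free. It is $k$-independent exactly when it is $\{B_v:v\in\{0,1\}^k\}$-free. Both collections are proper.

\begin{defn}\label{d:weights}
Fix $p\in(0,1)$. A \emph{weighted pattern} is a pattern $B$ together with positive reals $\lambda_1,\dots,\lambda_k$. It determines a probability distribution $\nu_B$ on $B$, given by
\[
\nu_B(u)=\frac1{K}\prod_{i=1}^k\lambda_i^{u_i},\qquad\text{where}\quad K=\sum_{u\in B}\prod_{i=1}^k\lambda_i^{u_i}.
\]
For $r\in[0,1]$ we put
\[
Z_B(r)=K(1-p)^k\rho^{\,r},\qquad\text{where}\quad\rho=\frac{(p/(1-p))^k}{\lambda_1\cdots\lambda_k}.
\]
\end{defn}

For words of equal weight, these quantities turn the probability of a configuration into an average over independent columns.

\begin{lem}\label{l:change}
Let $B$ be a weighted pattern, and let $(x_1,\dots,x_k)$ be a $B$-configuration of length $n$ in which every word has weight $w$. Then
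\[
\prod_{i=1}^k\mu_p(x_i)=Z_B(w/n)^n\,\nu_B^{\otimes n}(x_1,\dots,x_k).
\]
\end{lem}

\begin{proof}
The left-hand side equals $(1-p)^{kn}(p/(1-p))^{kw}$, and $\nu_B^{\otimes n}(x_1,\dots,x_k)$ equals $K^{-n}(\lambda_1\cdots\lambda_k)^w$.
\end{proof}

\subsection{Densities and correlations}

A \emph{density} on $\{0,1\}^\ell$ is a non-negative function $g$ with mean $1$ under $\mu_p$. For a weighted pattern $B$, define
\[
\Lambda_B(g)=\E\,g(X_1)\cdots g(X_k),
\]
where $X_1,\dots,X_k$ are the rows of an array whose $\ell$ columns are drawn independently from $\nu_B$. The constant density has $\Lambda_B=1$, and our aim will be to find a density with a smaller value.

For $0<\eps\le1$, consider the density
\begin{equation}\label{eq:twist}
g_{\ell,\eps}(x)=\frac{1-\eps(-1)^{|x|}}{1-\eps(1-2p)^\ell}.
\end{equation}
For $S\subseteq[k]$, let $\tau_S=\E\prod_{i\in S}(-1)^{u_i}$, where $u$ has distribution $\nu_B$. Expanding the product and using the independence of the columns, we get
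\begin{equation}\label{eq:expand}
\Lambda_B(g_{\ell,\eps})=\bigl(1-\eps(1-2p)^\ell\bigr)^{-k}\sum_{S\subseteq[k]}(-\eps)^{|S|}\,\tau_S^{\,\ell}.
\end{equation}
This identity takes the place of the expansion over subsystems in~\cite{KLM}. Decreasing $\eps$ favours small sets $S$, while increasing $\ell$ favours those with large $|\tau_S|$.

\section{Reducing the problem to a single block}\label{sec:reduction}

The following theorem converts a density with $\Lambda_B(g)<1$ into an exponential gain. With $g\equiv1$ it is the usual deletion argument for words of equal weight.

\begin{thm}\label{t:reduction}
Let $p\in(0,1)$, and let $\cB$ be a proper collection of patterns in $\{0,1\}^k$, each equipped with weights. Let $g$ be a density on $\{0,1\}^\ell$, and let $r\ell$ be the mean weight of a word under $g\mu_p$. Suppose that $\gamma>0$ satisfies
\[
Z_B(r)\,\Lambda_B(g)^{1/\ell}<\gamma^{-(k-1)}\qquad\text{for every }B\in\cB.
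\]
Then, for all sufficiently large $n$, there is a $\cB$-free family of at least $\gamma^n$ words of length $n$.
\end{thm}

\begin{proof}
We may assume that $\gamma>1$. Choose $\gamma<\gamma'<\gamma''$ such that the hypothesis still holds with $\gamma''$ in place of $\gamma$. First let $n$ be a large multiple of $\ell$, and let $Q=(g\mu_p)^{\otimes n/\ell}$, a distribution on $\{0,1\}^n$. Under $Q$, the weight has mean $rn$ and variance at most $\ell n$. By Chebyshev's inequality and averaging, there is an integer $w$ such that
\[
|w-rn|\le2\sqrt{\ell n}\qquad\text{and}\qquad Q(|x|=w)\ge\frac{3}{4(n+1)}\ge\frac1{2n}.
\]
Let $Q'$ be $Q$ conditioned on $|x|=w$. We apply Lemma~\ref{l:change} to each $B$-configuration of words of weight $w$, and then drop the restriction on the weights, which is allowed since $g\ge0$. This shows that $k$ independent samples from $Q'$ form a $B$-configuration with probability at most
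\[
(2n)^kZ_B(w/n)^n\Lambda_B(g)^{n/\ell}
=e^{O(\sqrt n)}\bigl(Z_B(r)\Lambda_B(g)^{1/\ell}\bigr)^n\le(\gamma'')^{-(k-1)n}.
\]

Now take $M=\lceil(\gamma')^n\rceil$ independent samples from $Q'$. The expected number of $k$-tuples of distinct indices whose words form a configuration is at most $|\cB|M^k(\gamma'')^{-(k-1)n}=o(M)$. So, for some outcome, deleting one index from each such tuple leaves at least $M/2\ge k$ indices. As $\cB$ is proper, the remaining words are distinct, and they form a $\cB$-free family.

For general $n$, use the largest multiple of $\ell$ not exceeding $n$ and pad the words with zeros. This creates no configuration, and the constant factor lost is absorbed by $(\gamma'/\gamma)^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:indep}}

For independent families every $\tau_S$ has a closed form, so this is the quickest application of Theorem~\ref{t:reduction}.

\begin{proof}[Proof of Theorem~\ref{t:indep}]
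Let $p=1/2$, $\eta=\eta_k$ and $s=(1-\eta)/(1+\eta)$. Then
\[
\frac{1-s}{1+s}=\eta\qquad\text{and}\qquad(1+s)^k=\frac1\eta.
\]
For $v\in\{0,1\}^k$, give $B_v$ the weights $\lambda_i=s$ if $v_i=0$, and $\lambda_i=1/s$ if $v_i=1$. Then $\prod_i\lambda_i^{u_i}=s^{d(u,v)-|v|}$, where $d$ is the Hamming distance. Hence $K=s^{-|v|}(1/\eta-1)$ and $\rho=s^{2|v|-k}$. As $2^k\eta=(1+\eta)^k$, we obtain
\begin{equation}\label{eq:Zindep}
Z_{B_v}(1/2)=\frac{1-\eta}{2^k\eta}\,s^{-k/2}=\frac{1-\eta}{(1-\eta^2)^{k/2}}=\gamma_k^{-(k-1)}.
\end{equation}
If $|S|=j\ge1$, then
\[
|\tau_S|=\frac{\bigl|(1-s)^j(1+s)^{k-j}-1\bigr|}{(1+s)^k-1}=\frac{\eta-\eta^j}{1-\eta}=:t_j.
\]
Thus $t_1=0$, and $t_j=\eta(1+\eta+\dots+\eta^{j-2})$ for $j\ge2$.

Let $\ell$ be even. Then $g_{\ell,\eps}$ is invariant under complementation, so $r=1/2$. By~\eqref{eq:expand}, for every $v$,
\begin{equation}\label{eq:Lindep}
\Lambda_{B_v}(g_{\ell,\eps})=1+\sum_{j=2}^k\binom kj(-\eps)^jt_j^{\,\ell}.
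\end{equation}
Take $\eps=4(1+\eta)^{-\ell}$, which is at most $1$ for large $\ell$. The ratio $t_j/(1+\eta)^j$ equals $\eta/(1+\eta)^2$ for $j=2,3$, and by the binomial theorem it is strictly smaller for $j\ge4$. So, as $\ell\to\infty$,
\[
\Lambda_{B_v}(g_{\ell,\eps})=1+\Bigl(\frac{\eta}{(1+\eta)^2}\Bigr)^{\ell}\left(16\binom k2-64\binom k3+o(1)\right).
\]
Since $4\binom k3>\binom k2$, this is less than $1$ for large even $\ell$. The first assertion follows from~\eqref{eq:Zindep} and Theorem~\ref{t:reduction}.

For $k=3$ we have $\eta=\sqrt5-2$ and $2\log\gamma_3=\log4-\frac52\log\frac{1+\sqrt5}2>0.1832647$. With $\ell=6$ and $\eps=1$, equation~\eqref{eq:Lindep} gives
\[
\Lambda_{B_v}(g_{6,1})=1+\eta^6\bigl(3-(1+\eta)^6\bigr)<1-9.8\cdot10^{-5}.
\]
So Theorem~\ref{t:reduction} applies with $2\log\gamma=0.183281$, and then $1/\log_2\gamma<7.5638$.
\end{proof}

\section{Cover-free families}\label{sec:cover}

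In this section $k=3$ and $B=B_{100}$, so that $(x_1,x_2,x_3)$ is a $B$-configuration exactly when $x_1\subseteq x_2\cup x_3$. Let $a=1.1914878\ldots$ be as in~\eqref{eq:beta}, and set
\[
b=a-1,\qquad(\lambda_1,\lambda_2,\lambda_3)=(a,b,b),\qquad p=\frac1{2a^2+1}.
\]
The distribution $\nu_B$ is given by the following table.
\[
\begin{array}{c|ccccccc}
u&000&010&001&011&110&101&111\\\hline
K\nu_B(u)&1&b&b&b^2&ab&ab&ab^2
\end{array}
\]

\begin{lem}\label{l:cover}
With these choices, $Z_B(r)=\beta_0^{-2}$ for every $r$, and $\Lambda_B(g_{14,1})<1-2.7\cdot10^{-5}$.
\end{lem}

\begin{proof}
The entries of the table with $u_1=0$ sum to $a^2$. For each $i\in[3]$, those with $u_i=1$ sum to $ab(a+1)=a^3-a=1/2$. Hence $K=a^2+1/2$, each $u_i$ equals $1$ with probability $p$, and $p/(1-p)=1/(2a^2)$. Since $b=1/(2a(a+1))$ and $2a^5=2a^3+a^2=(a+1)^2$, we have
\[
\rho=\frac1{8a^7b^2}=\frac{(a+1)^2}{2a^5}=1.
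\]
Therefore $Z_B(r)=K(a^2/K)^3=(a^3/K)^2=\beta_0^{-2}$, which is the first assertion.

For the second, we have $\tau_{\{i\}}=1-2p>0$ for each $i$. The table gives the other correlations:
\begin{align*}
\tau_{\{1,2\}}=\tau_{\{1,3\}}&=(1+b^3)/K=0.524587\ldots,\\
\tau_{\{2,3\}}&=(1-4b+b^3)/K=0.125580\ldots,\\
\tau_{\{1,2,3\}}&=(1+2b^2-b^3)/K=0.555474\ldots.
\end{align*}
The triple is more strongly correlated than any pair. So the quantity
\[
D_\ell=\tau_{\{1,2,3\}}^{\,\ell}-2\tau_{\{1,2\}}^{\,\ell}-\tau_{\{2,3\}}^{\,\ell}
\]
is positive for large $\ell$. Put $y=(1-2p)^\ell\in(0,1)$. As $1-3y\le(1-y)^3\le1$, equation~\eqref{eq:expand} shows that whenever $D_\ell>0$,
\[
\Lambda_B(g_{\ell,1})=\frac{1-3y-D_\ell}{(1-y)^3}\le1-D_\ell.
\]
Finally, $0.55547^{14}>2.662\cdot10^{-4}$, $0.52459^{14}<1.1954\cdot10^{-4}$ and $0.126^{14}<10^{-12}$. Hence $D_{14}>2.7\cdot10^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
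By Lemma~\ref{l:cover}, for every $r$,
\[
\bigl(Z_B(r)\Lambda_B(g_{14,1})^{1/14}\bigr)^{-1/2}>\beta_0\Bigl(1+\frac{2.7\cdot10^{-5}}{28}\Bigr)>\beta_0+10^{-6}.
\]
The result now follows from Theorem~\ref{t:reduction}.
\end{proof}

\begin{rem}\label{r:optimal}
Let us confirm that $\beta_0$ is the best base given by the classical argument. Three uniformly random sets of size $pn$ form a $B$-configuration with probability $e^{-(J(p)+o(1))n}$. Here $J(p)=3H(p)-\max H(\nu)$, and the maximum is over distributions $\nu$ on $B$ whose three marginals have mean $p$. The maximiser has weights $(\lambda,\lambda-1,\lambda-1)$, where $\lambda>1$ satisfies $\lambda-1/\lambda=p/(1-p)$. It follows that
\[
J'(p)=3\log\frac{1-p}p+\log\bigl(\lambda(\lambda-1)^2\bigr)=\log\frac{\lambda^4}{\lambda^4+2\lambda^3-2\lambda-1}.
\]
So $J$ is largest when $\lambda=a$, and at that point $e^{J(p)/2}=\beta_0$.
\end{rem}

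\section{Proof of Theorem~\ref{t:acute}}\label{sec:acute}

In this section words lie in $\{-1,1\}^n$. We deduce Theorem~\ref{t:acute} from two estimates for Gaussian integrals, whose proofs are deferred to Subsection~\ref{subs:lemmas}.

\subsection{Overview of proof}

Let
\[
e_0=(1,1,1),\quad e_1=(1,-1,-1),\quad e_2=(-1,-1,1),\quad e_3=(-1,1,-1),
\]
viewed as column vectors. The cube contains no obtuse angles. Distinct words $x,y,z$ form a right angle at $y$ exactly when no column of $(x,y,z)$ equals $\pm e_3$. We then call $(x,y,z)$ a \emph{right triple} of \emph{type} $\mathbf p=(p_0,p_1,p_2)$, where $p_in$ is the number of columns equal to $\pm e_i$.

We shall weight each word by a function of its inner products with random Gaussian vectors. For a right triple of the most common type, the inner products $V_1,V_2,V_3$ with one such vector satisfy $\operatorname{Var}(V_1-V_2+V_3)=1$, while $\operatorname{Var}(V_i\pm V_j)\ge4/3$ for $i\ne j$. So a phase again decays more slowly on the triple than on any pair, which suggests that an oscillating weight will help. We use a weight with two narrow peaks, for which the integrals can be evaluated exactly.

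Let $\varphi_t$ be the density of the centred normal distribution with variance $t$. Put $w=1/100$ and $\sigma=3/2$, and define
\[
g(v)=\frac{\varphi_w(\sqrt\sigma-\sqrt{1-w}\,v)+\varphi_w(-\sqrt\sigma-\sqrt{1-w}\,v)}{2\varphi_1(\sqrt\sigma)}.
\]
This function is even and positive, and $\E g(V)=1$ for a standard normal $V$ (see Lemma~\ref{l:gauss}). Define
\[
\Lambda_2(p)=\E\,g(V_1)g(V_2)\qquad\text{and}\qquad\Lambda_3(\mathbf p)=\E\,g(V_1)g(V_2)g(V_3).
\]
In both cases the $V_i$ are jointly Gaussian with mean $0$ and variance $1$. In the first their correlation is $1-2p$, and in the second their covariance matrix is $\sum_{i=0}^2p_ie_ie_i^{\top}$. As $g$ is even, $\Lambda_2(1-p)=\Lambda_2(p)$.

The first lemma lets us delete all pairs that are nearly equal or nearly antipodal.

\begin{lem}\label{l:pairs}
If $0\le p\le0.19$, then $H(p)+\frac14\log\Lambda_2(p)<0.541$.
\end{lem}

The second gives a saving on all the right triples that remain.

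\begin{lem}\label{l:triples}
If $p_0+p_1+p_2=1$ and $p_0,p_1,p_2\ge0.19$, then
\[
H(\mathbf p)+\tfrac14\log\Lambda_3(\mathbf p)\le\log3+\tfrac14\log0.9825.
\]
\end{lem}

\subsection{The main proof}

\begin{proof}[Proof of Theorem~\ref{t:acute}]
Let $\beta=1.1571$. By padding, it suffices to find an acute set of size $(1-o(1))\beta^n$ when $4$ divides $n$. Put $\theta=(\beta/2)^n$, so that $\theta<e^{-0.547n}$. Let $a_1,\dots,a_{n/4}\in\R^n$ have independent centred normal entries of variance $1/n$, and define
\[
W(x)=\theta\prod_{j=1}^{n/4}g(a_j\cdot x).
\]
Given these vectors, include each $x\in\{-1,1\}^n$ in a set $C$ independently with probability $\min\{1,W(x)\}$. Any given distinct words then all lie in $C$ with probability at most the expected product of their values of $W$. Note that $a_j\cdot x$ and $a_j\cdot y$ have covariance $x\cdot y/n$.

Since $\min\{1,W\}\ge W-W^2$, Lemma~\ref{l:pairs} with $p=0$ gives
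\[
\E|C|\ge2^n\bigl(\theta-\theta^2\Lambda_2(0)^{n/4}\bigr)=(1-o(1))\beta^n.
\]

Call a pair of distinct words \emph{extreme} if their Hamming distance is at most $0.19n$ or at least $0.81n$. At most $e^{H(p)n}$ words lie at distance $pn$ from a given word. By Lemma~\ref{l:pairs} and the symmetry of $\Lambda_2$, the expected number of extreme pairs in $C$ is at most
\[
(n+1)\,2^n\theta^2e^{0.541n}=o(\beta^n).
\]

A right triple of type $\mathbf p$ has pairwise distances $p_1n$, $p_2n$ and $(1-p_0)n$. So if it contains no extreme pair, then every $p_i$ exceeds $0.19$. There are at most $2^ne^{H(\mathbf p)n}$ right triples of type $\mathbf p$. By Lemma~\ref{l:triples}, the expected number of right triples in $C$ with no extreme pair is at most
\[
(n+1)^2\,6^n\theta^3\,0.9825^{n/4}=(n+1)^2\beta^n\Bigl(0.9825\,(3\beta^2/4)^4\Bigr)^{n/4}.
\]
This is $o(\beta^n)$, as $(3\beta^2/4)^4<1.0168$ and $0.9825\cdot1.0168<1$.

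Delete from $C$ one word from each extreme pair and one from each of these triples. The remaining set is acute, and its expected size is at least $(1-o(1))\beta^n$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{l:pairs} and~\ref{l:triples}}\label{subs:lemmas}

Both proofs start from the following formula.

\begin{lem}\label{l:gauss}
Let $(V_1,\dots,V_k)$ be a centred Gaussian vector with covariance matrix $\Sigma$, and let $M=(1-w)\Sigma+wI$. Then
\[
\E\prod_{i=1}^kg(V_i)=\frac{e^{k\sigma/2}}{2^k\sqrt{\det M}}\sum_{u\in\{-1,1\}^k}\exp\Bigl(-\frac\sigma2\,u^{\top}M^{-1}u\Bigr).
\]
\end{lem}

\begin{proof}
Let $Y=\sqrt{1-w}\,V+\sqrt w\,V'$, where $V'$ is an independent standard Gaussian vector. Conditioning on $V$ shows that the density of $Y$ at $y$ is $\E\prod_i\varphi_w(y_i-\sqrt{1-w}\,V_i)$. So $\E\prod_ig(V_i)$ is the average of this density over the points $\sqrt\sigma u$, divided by $\varphi_1(\sqrt\sigma)^k$. The formula follows since $Y$ is a centred Gaussian vector with covariance matrix $M$.
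\end{proof}

For $t>0$, let $\psi(t)=e^{-\sigma/(2t)}=e^{-3/(4t)}$. This function is increasing. Writing $y=3/(4t)$, we have
\[
\psi''(t)=\frac{3\psi(t)}{4t^3}(y-2)\qquad\text{and}\qquad\psi'''(t)=\frac{3\psi(t)}{4t^4}(y^2-6y+6).
\]
So $\psi$ is convex on $(0,3/8]$ and concave on $[3/8,\infty)$, and $\psi''$ is decreasing on $[0.19,3/8]$.

\begin{proof}[Proof of Lemma~\ref{l:pairs}]
Let $q=0.99p+0.005$, so that $p\le q$ and $0.005\le q\le0.1931$. The matrix $M$ has off-diagonal entry $1-2q$, and Lemma~\ref{l:gauss} gives
\[
\Lambda_2(p)=\frac{e^{3/2}\bigl(\psi(q)+\psi(1-q)\bigr)}{4\sqrt{q(1-q)}}.
\]
By convexity, $\psi(q)\le5q\,\psi(1/5)\le e^{-3/4}q/4$. By concavity, $\psi(1-q)\le e^{-3/4}(1-3q/4)$. As $1-q/2\le1.01\sqrt{1-q}$ for $q\le1/5$, it follows that
\[
\Lambda_2(p)\le\frac{1.01\,e^{3/4}}{4\sqrt q}<\frac{0.535}{\sqrt q}.
\]
Hence $H(p)+\frac14\log\Lambda_2(p)<h(q)-0.156$, where $h(q)=H(q)-\frac18\log q$.

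The function $qh'(q)=q\log\frac{1-q}q-\frac18$ is increasing on $(0,1/5]$, since its derivative there is at least $\log4-5/4>0$. So the maximum of $h$ on $[0.005,0.1931]$ is attained at an endpoint. As $h(0.005)<0.694$ and $h(0.1931)<0.697$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:triples}]
Since $\sum_{i=0}^3e_ie_i^{\top}=4I$, we have $M=\sum_{i=0}^3q_ie_ie_i^{\top}$, where
\[
q_i=0.99p_i+0.0025\quad(i=0,1,2)\qquad\text{and}\qquad q_3=0.0025.
\]
Any three of the $e_i$ have determinant $\pm4$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:det}
\det M=16\,q_0q_1q_2\Bigl(1+q_3\sum_{i=0}^2\frac1{q_i}\Bigr)\ge16\cdot1.0225\,q_0q_1q_2,
\end{equation}
where we used $\sum_{i=0}^21/q_i\ge9/(q_0+q_1+q_2)=9/0.9975$.

Next, $e_i^{\top}M^{-1}e_i$ is the minimum of $\sum_j\xi_j^2/q_j$ over all $\xi\in\R^4$ with $\sum_j\xi_je_j=e_i$. Up to scaling, the only linear relation among the $e_j$ is $e_0+e_1+e_2+e_3=0$. So, with $h_i=(\sum_{j\ne i}1/q_j)^{-1}$,
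\[
e_i^{\top}M^{-1}e_i=\min_{\xi\in\R}\Bigl(\frac{(1-\xi)^2}{q_i}+\frac{\xi^2}{h_i}\Bigr)=\frac1{q_i+h_i}.
\]
For $i\le2$ we have $h_i\le q_3$, and so $q_i+h_i\le t_i:=0.99p_i+0.005$. Also $q_3+h_3\le0.0025+0.9975/9<0.1134$. Lemma~\ref{l:gauss} and~\eqref{eq:det} now give
\begin{equation}\label{eq:L3}
\Lambda_3(\mathbf p)\le\frac{e^{9/4}\,T}{16\sqrt{1.0225\,q_0q_1q_2}},\qquad\text{where}\quad T=\psi(0.1134)+\sum_{i=0}^2\psi(t_i).
\end{equation}

We compare the terms in~\eqref{eq:L3} with their values at $p_0=p_1=p_2=1/3$, where each $t_i$ equals $t_*=0.335$. Let $D=\sum_{i=0}^2(p_i-1/3)^2$. By Taylor's theorem,
\[
\psi(t)=\psi(t_*)+\psi'(t_*)(t-t_*)+R(t)(t-t_*)^2,\qquad R(t)=\int_0^1(1-\xi)\,\psi''\bigl(t_*+\xi(t-t_*)\bigr)\,d\xi.
\]
The positive part of $\psi''$ is non-increasing on $[0.19,\infty)$, and it equals $\psi''$ on $[0.19,t_*]$. Hence $R(t)\le R(0.1931)$ for all $t\ge0.1931$. From the values
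\[
\psi(0.1931)=0.020568\ldots,\qquad\psi(t_*)=0.106585\ldots,\qquad\psi'(t_*)=0.71231\ldots
\]
we get $R(0.1931)<0.76$. Every $t_i$ is at least $0.1931$, and the linear terms cancel on summing over $i$. Therefore
\begin{equation}\label{eq:T}
T\le\psi(0.1134)+3\psi(t_*)+0.76D\le0.3212+0.76D\le0.3212\,e^{2.4D}.
\end{equation}

Finally, let $G(p)=-p\log p-\frac18\log(0.99p+0.0025)$. Each $p_i$ lies in $[0.19,0.62]$. On this interval
\[
G''(p)\le\frac1{8p^2}-\frac1p\le-1.28,
\]
where the last inequality need only be checked at the endpoints, because the middle expression is convex in $1/p$. It follows that
\begin{equation}\label{eq:G}
H(\mathbf p)-\tfrac18\log(q_0q_1q_2)=\sum_{i=0}^2G(p_i)\le\log3-\tfrac18\log(0.3325^3)-0.64D.
\end{equation}
Combining~\eqref{eq:L3}, \eqref{eq:T} and~\eqref{eq:G}, we obtain
\[
H(\mathbf p)+\frac14\log\Lambda_3(\mathbf p)\le\log3+\frac14\log\frac{0.3212\,e^{9/4}}{16\sqrt{1.0225\cdot0.3325^3}}+(0.6-0.64)D.
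\]
The fraction inside the logarithm equals $0.98242\ldots$, which completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:rems}

We have shown that the probabilistic bounds for $2$-cover-free families, and for $k$-independent families with $k\ge3$, are not sharp. The true growth rates remain unknown, and our lower bounds are still far from the upper bounds in~\cite{EFF82,Sloane93}.

\medskip

\paragraph{\textbf{Unions of more than two sets.}}
A family is $r$-cover-free if no member lies in the union of $r$ others. Theorem~\ref{t:reduction} applies to these families as well. However, Lemma~\ref{l:cover} depends on a triple being more strongly correlated than every pair, and we have not found a phase with this property when $r\ge3$.

\begin{question}
Is the constant-weight probabilistic bound for $r$-cover-free families~\cite{DRR89,DVPS14} sharp for any $r\ge3$?
\end{question}

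\paragraph{\textbf{Larger gains.}}
The blocks in Theorem~\ref{t:reduction} are disjoint, whereas every coordinate takes part in all the constraints of Section~\ref{sec:acute}. Overlapping parity constraints may well improve the constants in Theorems~\ref{t:cover} and~\ref{t:indep}. For large $k$, the probabilistic bound gives covering arrays with about $k2^k\log N$ rows, and our relative saving on this tends to zero very quickly.

\begin{question}
Is there $c<1$ such that, for all large $k$ and all $N$ sufficiently large in terms of $k$, some binary covering array of strength $k$ with $N$ columns has at most $c\,k2^k\log N$ rows?
\end{question}

\end{document}
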